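\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\rm\bf C}}
\newcommand{\RR}{{\rm\bf R}}
\newcommand{\QQ}{{\rm\bf Q}}
\newcommand{\ZZ}{{\rm\bf Z}}
\newcommand{\Adeles}{{\rm\bf A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lieb}{{\mathfrak b}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\lieh}{{\mathfrak h}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\lien}{{\mathfrak n}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
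\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Period Relations for Standard $L$-functions\\ of $\GL(2n)$ via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the period relations for the critical values of the standard $L$-function of a cohomological cuspidal representation of $\GL(2n)$ with a Shalika model over a totally real field. A determinant in the enveloping algebra shifts the archimedean zeta integral by one and multiplies it by $(2\pi i)^n$. The cocycle identity moves this determinant onto the coefficient system. This yields an exact relation between the archimedean modular symbols at consecutive critical points.
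\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F$ be a totally real field of degree $r$, and let $\Pi$ be a cohomological cuspidal representation of $\GL_{2n}(\Adeles_F)$ with a Shalika model. Building on work of Ash and Ginzburg \cite{AG}, Grobner and Raghuram \cite{GR} showed that a critical value $L(\frac12+j,\Pi\otimes\chi)$ becomes algebraic after multiplication by an archimedean modular symbol $c_j$ and division by a period. Sun \cite{Sun} proved that $c_j\neq0$. These results leave open how $c_j$ varies with $j$. Deligne's Conjecture \cite{Deligne}, applied to the conjectural motive of $\Pi$, suggests that only a power of $2\pi i$ should appear.

This is the content of the following theorem, the main result of Januszewski's paper \cite{Jan}. Here $L$ denotes the finite part of the $L$-function and $\mathcal G(\overline\chi)$ is a Gauss sum.

\begin{introtheorem}\label{thm:A}
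Let $n\geq1$, and let $\Pi$ be an algebraic irreducible cuspidal automorphic representation of $\GL_{2n}(\Adeles_F)$ which has a Shalika model and is cohomological with respect to an irreducible rational representation $M$ of $\Res_{F/\QQ}\GL_{2n}$. To each of the $2^r$ characters $\eps$ of $\pi_0(F_\infty^\times)$ and each $\Aut(\CC)$-conjugate $\Pi'$ of $\Pi$ one can attach a period $\Omega_\eps(\Pi')\in\CC^\times$ with the following property. For every critical point $\frac12+j$ of $L(s,\Pi)$ and every Hecke character $\chi$ of $F$ of finite order,
$$
L^{\rm alg}(\Pi,\chi,j)\;:=\;
\frac{L(\frac12+j,\Pi\otimes\chi)}
{\mathcal G(\overline\chi)^n\,(2\pi i)^{jrn}\,\Omega_{(-1)^j\sgn\chi}(\Pi)}
\;\in\;\QQ(\Pi,\chi),
$$
and $\sigma\bigl(L^{\rm alg}(\Pi,\chi,j)\bigr)=L^{\rm alg}(\Pi^\sigma,\chi^\sigma,j)$ for all $\sigma\in\Aut(\CC)$.
\end{introtheorem}

The further hypothesis in \cite{Jan} that $M$ be critical only ensures that a critical point exists.

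We know of three earlier approaches. Januszewski develops Bernstein functors and hard duality over number fields, and shows that cohomologically induced functionals respect rational structures on Harish-Chandra modules. He also needs a property of archimedean test vectors whose proof he defers to later work. Jiang, Sun and Tian \cite{JST} prove that a single cohomological vector computes the archimedean $L$-factor for all $s$, and deduce the period relations from this. Jiang, Liu, Sun and Tian \cite{JLST} use translation functors together with an exact comparison between zeta integrals and integrals over an open orbit, which rests on their local theory of Jacquet--Shalika integrals \cite{JLSTlocal}. The papers \cite{JST,JLST} also treat base fields which are not totally real, and we do not. Their fields of rationality include the values of the character $\eta$ of the Shalika model.

Our proof compares $c_j$ and $c_{j+1}$ directly, without evaluating either. Fix a real place. There
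$$
c_j\;=\;(\Psi_j\otimes\lambda_j)\bigl(\omega(\tau)\bigr),
$$
where $\Psi_j$ is the Friedberg--Jacquet integral at $\frac12+j$, $\lambda_j$ is a rational functional on the coefficient module, $\omega$ is a relative Lie algebra cocycle, and $\tau$ spans the top exterior power of the tangent space to the symmetric space of $\GL_n\times\GL_n$. Let $D$ be the determinant of the commuting root vectors in the upper right $n\times n$ block of $\mathfrak{gl}_{2n}$. The definition of a Shalika model gives
$$
\Psi_j\circ D\;=\;(2\pi i)^n\,\Psi_{j+1}.
$$
The equation $d\omega=0$, together with the fact that commutators have trace zero, allows us to move $D$ to the other tensor factor at the cost of a sign $(-1)^n$. We may take $\lambda_j=(-1)^n\lambda_{j+1}\circ D$, and then
$$
c_j\;=\;(2\pi i)^n\,c_{j+1}.
$$
For $n=1$ this is the integration by parts which proves $\Gamma(s+1)=s\Gamma(s)$. For general $n$ the argument appears to be new. It occupies section \ref{sec:cocycles} and section \ref{sec:relation}, and it replaces the archimedean machinery of the three approaches above.

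The other steps follow known lines. The global argument is that of \cite{AG,GR}, followed by an averaging which removes $\eta$ from the field of rationality. We also include a proof of Sun's non-vanishing theorem, which we need at one critical point only. It combines Sun's method with the functional of Chen, Jiang, Lin and Tian \cite{CJLT}, so that cohomological induction is not used anywhere. We quote the theory of Friedberg--Jacquet integrals, the uniqueness theorems of Chen and Sun, a classical branching law, and standard facts about cohomological cuspidal representations. No result of \cite{Jan,JST,JLST} is used.

Section \ref{sec:cocycles} contains the integration by parts. Sections \ref{sec:setup} and \ref{sec:shalika} fix the setting and recall the zeta integrals. Section \ref{sec:arch} treats the archimedean modular symbols, and Theorem \ref{thm:A} is proved in section \ref{sec:global}. The last section comments on the periods.

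\section*{Notation}

We put $G=\GL_{2n}$. Its center is $Z$, and $H=\GL_n\times\GL_n$ is the subgroup of block diagonal matrices $h=\diag(h_1,h_2)$. For an $n\times n$ matrix $Y$ we write $u(Y)=\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$.

Let $K=\SO(2n)\RR_{>0}\subseteq G(\RR)$ and $K_H=(\SO(n)\times\SO(n))\RR_{>0}$. The complexified Lie algebras of $G(\RR)$, $H(\RR)$ and $K$ are $\lieg$, $\lieh$ and $\liek$. We identify $\lieg/\liek$ with the space $\liep$ of symmetric matrices of trace zero. We fix a basis $X_1,\dots,X_d$ of $\liep\cap\lieh$ consisting of real matrices, and put
$$
\tau\;:=\;X_1\wedge\dots\wedge X_d,\qquad d\;=\;n^2+n-1.
$$
A {\em cocycle} with values in a $\lieg$-module $V$ is a closed element of $\Hom_\liek(\bigwedge^d(\lieg/\liek),V)$.

For a quasi-character $\xi$ of $\RR^\times$ and $j\in\ZZ$ we put $\xi[j](x)=\xi(x)x^j$. Sign characters are evaluated on matrices through the determinant.

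We write $\Adeles=F_\infty\times\Adeles_f$ for the adeles of $F$, and identify real places with embeddings $F\to\CC$. Let $\psi$ be the character of $F\backslash\Adeles$ with $\psi_v(x)=e^{2\pi ix}$ at all real places. For $\sigma\in\Aut(\CC)$ let $t_\sigma\in\widehat\ZZ^\times\subseteq\Adeles_f^\times$ be its image under the cyclotomic character, so that $\sigma(\psi(x))=\psi(t_\sigma x)$ for $x\in\Adeles_f$.

Let $\chi$ be a Hecke character of finite order and conductor $\mathfrak f$, and put $\chi^\sigma=\sigma\circ\chi$. We call $(-1)^j\sgn\chi:=\bigotimes_{v\mid\infty}\chi_v\sgn^j$ the {\em signature} of the pair $(\chi,j)$. It does not change when $\chi$ is replaced by $\chi^\sigma$. The Gauss sum is
$$
\mathcal G(\overline\chi)\;=\;\prod_{v\mid\mathfrak f}\;\sum_{x\in(\mathcal O_v/\mathfrak f_v)^\times}\overline\chi_v(x/y_v)\,\psi_v(x/y_v),
$$
where $y_v$ generates the product of $\mathfrak f_v$ and the local different. We only use that it is non-zero and satisfies
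\begin{equation}\label{eq:gauss}
\sigma\bigl(\mathcal G(\overline\chi)\bigr)\;=\;\chi^\sigma(t_\sigma)\,\mathcal G(\overline{\chi^\sigma}).
\end{equation}
Hence the choice of $\psi$, and the choice among the usual normalizations, do not affect Theorem \ref{thm:A}.

\section{Cocycles and determinants}\label{sec:cocycles}

Let $\lien\subseteq\lieg$ be the upper right $n\times n$ block. It is an abelian subalgebra normalized by $\lieh$. For $1\leq a,b\leq n$ let $E_{ab}\in\lien$ be the matrix unit in position $(a,n+b)$.

\subsection{A trace identity}

\begin{lemma}\label{lem:trace}
Let $\omega$ be a cocycle with values in a $\lieg$-module $V$, and let $\phi:V\to\lien$ be $\lieh$-linear. Then the endomorphism $E\mapsto\phi(E\cdot\omega(\tau))$ of $\lien$ has trace zero.
\end{lemma}

\begin{proof}
Let $\tau_m$ be obtained from $\tau$ by omitting $X_m$. The brackets $[X_l,X_m]$ lie in $\liek$, so for $E\in\lien$ the equation $d\omega(E\wedge\tau)=0$ reads
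$$
E\cdot\omega(\tau)\;=\;\sum_{m=1}^d(-1)^{m+1}\Bigl(X_m\cdot\omega(E\wedge\tau_m)-\omega([X_m,E]\wedge\tau_m)\Bigr).
$$
Define $T_m\in\End(\lien)$ by $T_m(E)=\phi(\omega(E\wedge\tau_m))$. Applying $\phi$, we see that the endomorphism in question is
$$
\sum_{m=1}^d(-1)^{m+1}\bigl(\ad X_m\circ T_m-T_m\circ\ad X_m\bigr).
$$
This is a sum of commutators in $\End(\lien)$.
\end{proof}

\subsection{Integration by parts}

The algebra $U(\lien)$ is the polynomial ring in the $E_{ab}$. Put
$$
D\;:=\;\det(E_{ab})\;\in\;U(\lien),\qquad D_{ab}\;:=\;\partial D/\partial E_{ab}.
$$
The group $H$ acts on $D$ by the character $\det h_1/\det h_2$, whose derivative we denote by $\delta:\lieh\to\CC$. The map $Q\mapsto\sum\partial Q/\partial E_{ab}\otimes E_{ab}$ from $U(\lien)$ to $U(\lien)\otimes\lien$ commutes with $\GL(\lien)$. Therefore, for $X\in\lieh$,
\begin{equation}\label{eq:polar}
\sum_{a,b}\bigl(\delta(X)D_{ab}-[X,D_{ab}]\bigr)\otimes E_{ab}\;=\;\sum_{a,b}D_{ab}\otimes[X,E_{ab}].
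\end{equation}

\begin{proposition}\label{prop:parts}
Let $V_1,V_2$ be $\lieg$-modules and $\omega$ a cocycle with values in $V=V_1\otimes V_2$. Let $\ell$ be a linear form on $V$ with $\ell(Xv)=\delta(X)\ell(v)$ for all $X\in\lieh$ and $v\in V$. Then
$$
\ell\bigl((D\otimes1)\,\omega(\tau)\bigr)\;=\;(-1)^n\,\ell\bigl((1\otimes D)\,\omega(\tau)\bigr).
$$
\end{proposition}

\begin{proof}
As $\lien$ is abelian, there is for each $t\in\RR$ an algebra homomorphism $\rho_t:U(\lien)\to\End(V)$ with
$$
\rho_t(E)\;=\;t\,(E\otimes1)+(t-1)\,(1\otimes E),\qquad E\in\lien.
$$
It satisfies $[X,\rho_t(Q)]=\rho_t([X,Q])$ for $X\in\lieh$ and $Q\in U(\lien)$. Since $\rho_1(D)=D\otimes1$ and $\rho_0(D)=(-1)^n(1\otimes D)$, it suffices to show that the polynomial $t\mapsto\ell(\rho_t(D)\omega(\tau))$ is constant.

Define $\phi_t:V\to\lien$ by $\phi_t(v)=\sum_{a,b}\ell(\rho_t(D_{ab})v)\,E_{ab}$. For $X\in\lieh$, the hypothesis on $\ell$ and \eqref{eq:polar} give
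$$
\phi_t(Xv)\;=\;\sum_{a,b}\ell\Bigl(\rho_t\bigl(\delta(X)D_{ab}-[X,D_{ab}]\bigr)v\Bigr)E_{ab}\;=\;[X,\phi_t(v)].
$$
So $\phi_t$ is $\lieh$-linear. The derivative $\frac{d}{dt}\rho_t(E)=E\otimes1+1\otimes E$ is the action of $E$ on $V$. By the chain rule,
$$
\frac{d}{dt}\,\ell\bigl(\rho_t(D)\,\omega(\tau)\bigr)\;=\;\sum_{a,b}\ell\bigl(\rho_t(D_{ab})\,E_{ab}\cdot\omega(\tau)\bigr).
$$
The right hand side is the trace of $E\mapsto\phi_t(E\cdot\omega(\tau))$, which vanishes by Lemma \ref{lem:trace}.
\end{proof}

\section{Algebraic setup}\label{sec:setup}

In this section $\mu=(\mu_1\geq\dots\geq\mu_{2n})\in\ZZ^{2n}$ is {\em pure of weight $w$}, which means that $\mu_a+\mu_{2n+1-a}=w$ for all $a$.

\subsection{Finite-dimensional representations}

Let $M_\mu$ be the irreducible representation of $G(\CC)$ of highest weight $\mu$, with a fixed model over $\QQ$. For $j\in\ZZ$ consider the character
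$$
\nu_j(h)\;:=\;(\det h_1)^j(\det h_2)^{w-j}
$$
of $H$. By a classical branching law, $\Hom_H(M_\mu,\nu_j)\neq0$ if and only if
\begin{equation}\label{eq:critical}
\mu_{n+1}\;\leq\;j\;\leq\;\mu_n,
\end{equation}
see \cite[Proposition 6.3.1]{GR}. This space is cut out by rational linear equations. Once and for all we choose, for each $\mu$, a non-zero $\QQ$-rational element $\lambda_{\mu,\mu_n}$ of it for $j=\mu_n$. For the other $j$ in the range \eqref{eq:critical} we define by descending induction
\begin{equation}\label{eq:lambda}
\lambda_{\mu,j}\;:=\;(-1)^n\,\lambda_{\mu,j+1}\circ D.
\end{equation}
These functionals are $\QQ$-rational. Since $H$ acts on $D$ by $\nu_{j+1}/\nu_j$, we have $\lambda_{\mu,j}\in\Hom_H(M_\mu,\nu_j)$. That they are non-zero will follow from Corollary \ref{cor:arch}.

\subsection{Cohomological representations}\label{sec:pimu}

Let $\mathbf e_1,\dots,\mathbf e_{2n}$ be the standard basis of $\RR^{2n}$. Let $P\subseteq G(\RR)$ be the parabolic subgroup which is block upper triangular with respect to the decomposition $\RR^{2n}=\bigoplus_{a=1}^n\langle\mathbf e_a,\mathbf e_{n+a}\rangle$. Its Levi factor is $\GL_2(\RR)^n$. Put
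$$
k_a\;:=\;\mu_a-\mu_{2n+1-a}+2(n+1-a),\qquad1\leq a\leq n.
$$
Let $\varrho_a$ be the essentially square integrable representation of $\GL_2(\RR)$ with minimal $\SO(2)$-types $\pm k_a$ and central character $x\mapsto x^{-w}$. By normalized smooth induction we obtain the irreducible representation
$$
\pi_\mu\;:=\;\Ind_P^{G(\RR)}\varrho,\qquad\varrho\;:=\;\varrho_1\widehat\otimes\cdots\widehat\otimes\varrho_n.
$$
It is unitary on $\SL_{2n}(\RR)$, and it has the central and infinitesimal characters of $M_\mu^\vee$. Hence all differentials in the $(\lieg,K)$-complex of $\pi_\mu\otimes M_\mu$ vanish \cite[II.3.1]{BW}. The cohomology is zero in degrees above $d$, and in degree $d$ it contains each character of $\Oo(2n)/\SO(2n)$ once \cite[\S3.4]{GR}. We say that a cocycle $\omega$ has {\em sign} $\eps'\in\{1,\sgn\}$ if $\omega(cy)=\eps'(c)\,c\,\omega(y)$ for all $c\in\Oo(2n)$.

With $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$ we have, for $\eps\in\{1,\sgn\}$,
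\begin{equation}\label{eq:gamma}
L(\tfrac12+s,\pi_\mu\otimes\eps)\;=\;\prod_{a=1}^n\Gamma_\CC(s-\mu_{n+a}+a).
\end{equation}
This formula and its analogue for $\pi_\mu^\vee$ show that $\frac12+j$ is critical for $\pi_\mu$ exactly when \eqref{eq:critical} holds.

\section{Shalika models}\label{sec:shalika}

\subsection{Local zeta integrals}

Let $v$ be a place of $F$, let $\eta$ be a quasi-character of $F_v^\times$, and let $\pi$ be an irreducible admissible smooth representation of $G(F_v)$. At a real place, representations are of Casselman--Wallach type and functionals are continuous. An $(\eta,\psi_v)$-Shalika model $\mathscr S(\pi)$ is a realization of $\pi$ by right translation on functions $W$ on $G(F_v)$ with
\begin{equation}\label{eq:shalika}
W\bigl(\diag(x,x)\,u(Y)\,g\bigr)\;=\;\eta(\det x)\,\psi_v(\tr Y)\,W(g).
\end{equation}

\begin{theorem}[Chen--Sun {\cite[Theorems A and B]{CS}}]\label{thm:CS}
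The representation $\pi$ has at most one $(\eta,\psi_v)$-Shalika model. For all but countably many quasi-characters $\nu$ of $H(F_v)$ one has $\dim\Hom_{H(F_v)}(\pi,\nu)\leq1$.
\end{theorem}

For a quasi-character $\xi$ of $F_v^\times$ and $W\in\mathscr S(\pi)$ put
$$
\Psi(\xi,W):=\int_{\GL_n(F_v)}W(\diag(x,1))\,\xi(\det x)\,dx,\qquad
e(\xi,W):=\frac{\Psi(\xi,W)}{L(\frac12,\pi\otimes\xi)}.
$$
At a finite place $\GL_n(\mathcal O_v)$ has volume $1$. Locally as well as globally we write
$$
\widetilde\xi(h)\;:=\;\xi(\det h_1/\det h_2)\,\eta(\det h_2)^{-1}.
$$

\begin{theorem}[{\cite[\S3]{FJ}, \cite[Theorem 3.1]{AGJ}}]\label{thm:FJ}
The integral $\Psi(\xi|\cdot|^s,W)$ converges for ${\rm Re}(s)\gg0$, and $e(\xi|\cdot|^s,W)$ extends to an entire function of $s$. For every $\xi$,
$$
e(\xi,-)\;\in\;\Hom_{H(F_v)}(\pi,\widetilde\xi^{-1}),
$$
and there is a $W$ with $e(\xi|\cdot|^s,W)=1$ for all $s$. If $v$ is finite and all data are unramified, the spherical vector with $W(1)=1$ has this property.
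\end{theorem}

\subsection{Automorphic representations}\label{sec:automorphic}

Let $\Pi$ and $M=\bigotimes_{v\mid\infty}M_{\mu_v}$ be as in Theorem \ref{thm:A}. Thus there is a Hecke character $\eta$, whose $n$-th power is the central character of $\Pi$, such that the $(\eta,\psi)$-Shalika period is non-zero on $\Pi$. This period gives an isomorphism $\varphi\mapsto W_\varphi$ of $\Pi$ with the restricted tensor product of the models $\mathscr S(\Pi_v)$. We use the following facts.

\begin{itemize}
\item[(a)] The $\mu_v$ are pure of a common weight $w$, and $\Pi_v\cong\pi_{\mu_v}$ for $v\mid\infty$. For $\sigma\in\Aut(\CC)$ there is a cuspidal representation $\Pi^\sigma$ with finite part $\Pi_f\otimes_{\CC,\sigma}\CC$. It is cohomological with respect to $M^\sigma:=\bigotimes_vM_{\mu_{\sigma^{-1}v}}$. We have $\Pi^\sigma=\Pi$ if and only if $\sigma$ fixes the number field $\QQ(\Pi)$. See \cite[Th\'eor\`eme 3.13, Lemmes 3.14 and 4.9]{Clozel} and \cite[\S3]{GanR}.

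\item[(b)] We have $\eta_v(x)=x^{-w}$ for $v\mid\infty$. The representation $\Pi^\sigma$ has an $(\eta^\sigma,\psi)$-Shalika model, where $\eta^\sigma$ has finite part $\sigma\circ\eta_f$. See \cite[Lemma 3.6.1 and Theorem 3.6.2]{GR} and \cite[Theorem 5.3]{GanR}. (The weights in \cite{GR} are those of $M^\vee$.)

\item[(c)] For a Hecke character $\xi$ and $\varphi\in\Pi$, the integral
$$
I(\xi,\varphi)\;:=\;\int_{Z(\Adeles)H(F)\backslash H(\Adeles)}\varphi(h)\,\widetilde\xi(h)\,dh
$$
converges and is holomorphic in $\xi$. If $W_\varphi=\bigotimes_vW_v$ and ${\rm Re}(s)\gg0$, then $I(\xi|\cdot|^s,\varphi)=\prod_v\Psi(\xi_v|\cdot|_v^s,W_v)$. See \cite[Proposition 2.3]{FJ}. The Shalika period is scaled to fit the measure $dh$, which we fix in section \ref{sec:symbols}.
\end{itemize}

By (a), the point $\frac12+j$ is critical for $\Pi$ if and only if \eqref{eq:critical} holds for every $\mu_v$. We then call $j$ {\em critical}. All conjugates of $\Pi$ have the same critical integers.

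\subsection{Galois action at the finite places}

For $W\in\mathscr S(\Pi_f)$ we put, as in \cite[\S3.7]{GR},
$$
W^\sigma(g)\;:=\;\sigma\bigl(W(\diag(t_\sigma^{-1}1_n,1_n)\,g)\bigr),
$$
and likewise at each finite place. The function $W^\sigma$ satisfies \eqref{eq:shalika} for $(\eta^\sigma,\psi)$. By uniqueness of the model, $W\mapsto W^\sigma$ is a $\sigma$-linear $G(\Adeles_f)$-isomorphism $\mathscr S(\Pi_f)\to\mathscr S(\Pi_f^\sigma)$.

\begin{lemma}\label{lem:finite}
Let $v$ be finite and $\chi_v$ of finite order. If $e(\chi_v|\cdot|^s,W)=1$ for all $s$, then $e(\chi_v^\sigma|\cdot|^s,W^\sigma)=\chi_v^\sigma(t_{\sigma,v})^n$ for all $s$.
\end{lemma}

\begin{proof}
The function $W$ is right invariant under $u(Y)$ for $Y$ in a lattice. By \eqref{eq:shalika}, $W(\diag(x,1))$ vanishes unless $x$ lies in the dual lattice. So $\Psi(\chi_v|\cdot|^s,W)$ is a Laurent series in $q_v^{-s}$, where $q_v$ is the order of the residue field, and each coefficient is a finite sum of values of $W(\diag(x,1))\chi_v(\det x)$ multiplied by rational volumes. The substitution $x\mapsto t_{\sigma,v}x$ shows that applying $\sigma$ to the coefficients produces $\chi_v^\sigma(t_{\sigma,v})^{-n}\,\Psi(\chi_v^\sigma|\cdot|^s,W^\sigma)$. The same operation sends $L(\frac12+s,\Pi_v\otimes\chi_v)$ to $L(\frac12+s,\Pi_v^\sigma\otimes\chi_v^\sigma)$ by \cite[Lemme 4.6]{Clozel}, as $2n$ is even.
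\end{proof}

\section{Archimedean modular symbols}\label{sec:arch}

Let $\mu$ be pure of weight $w$, and suppose that $\pi=\pi_\mu$ is realized in a Shalika model with $\eta(x)=x^{-w}$. Fix $\eps\in\{1,\sgn\}$, and put $\eps':=\eps\sgn^{n-1}$. For $\xi=\eps[j]$ we have
\begin{equation}\label{eq:xitilde}
\widetilde\xi(h)\;=\;\eps(h)\,\nu_j(h).
\end{equation}
For $j$ in the range \eqref{eq:critical}, the value of \eqref{eq:gamma} at $s=j$ is finite and non-zero. So
$$
\Psi_j\;:=\;\Psi(\eps[j],-)
$$
is defined by analytic continuation, and is a non-zero multiple of $e(\eps[j],-)$. The archimedean modular symbol of a cocycle $\omega$ with values in $\pi\otimes M_\mu$ is
$$
c_j(\omega)\;:=\;(\Psi_j\otimes\lambda_{\mu,j})\bigl(\omega(\tau)\bigr).
$$

\subsection{The archimedean period relation}\label{sec:relation}

\begin{theorem}\label{thm:relation}
For every cocycle $\omega$ and $\mu_{n+1}\leq j<\mu_n$ we have
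$$
c_j(\omega)\;=\;(2\pi i)^n\,c_{j+1}(\omega).
$$
\end{theorem}

\begin{proof}
By \eqref{eq:shalika} we have $W(\diag(x,1)u(Y))=e^{2\pi i\tr(xY)}\,W(\diag(x,1))$. Differentiating in $Y$ gives $(E_{ab}W)(\diag(x,1))=2\pi i\,x_{ba}\,W(\diag(x,1))$ for every $W\in\pi$, and therefore
$$
(DW)(\diag(x,1))\;=\;(2\pi i)^n\det(x)\,W(\diag(x,1)).
$$
Thus $\Psi(\xi,DW)=(2\pi i)^n\Psi(\xi[1],W)$ in the region of convergence. By analytic continuation $\Psi_j\circ D=(2\pi i)^n\Psi_{j+1}$.

By Theorem \ref{thm:FJ} and \eqref{eq:xitilde}, the form $\ell=\Psi_j\otimes\lambda_{\mu,j+1}$ transforms under $\lieh$ by the derivative $\delta$ of $\nu_{j+1}/\nu_j$. Proposition \ref{prop:parts} and \eqref{eq:lambda} now give
\[
(2\pi i)^nc_{j+1}(\omega)=\ell\bigl((D\otimes1)\omega(\tau)\bigr)=(-1)^n\ell\bigl((1\otimes D)\omega(\tau)\bigr)=c_j(\omega).\qedhere
\]
\end{proof}

\subsection{Non-vanishing}

In this subsection $j=\mu_n$ and $\lambda=\lambda_{\mu,j}$. Recall that $\lambda\neq0$.

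\begin{proposition}[Sun]\label{prop:nonvanishing}
There is a cocycle $\omega$ of sign $\eps'$ with $c_{\mu_n}(\omega)\neq0$.
\end{proposition}

The transversality argument in the next lemma and the appeal to generic uniqueness come from \cite{Sun}. The auxiliary functional $\Lambda_\xi$ comes from \cite{CJLT}.

Let $T=\SO(2)^n\subseteq P$. We identify its characters with $\ZZ^n$, with standard basis $\alpha_1,\dots,\alpha_n$, and order them lexicographically.

\begin{lemma}\label{lem:weight}
The vector $y_0:=\tau\otimes\lambda\in\bigwedge^d\liep\otimes M_\mu^\vee$ has a non-zero component of $T$-weight $k=(k_1,\dots,k_n)$.
\end{lemma}

\begin{proof}
Let $\iota$ be conjugation by $\diag(1_n,-1_n)$. It acts on $T$ by inversion, and its fixed algebra is $\lieh$. The weights $\pm\alpha_a$ of $T$ on $\CC^{2n}$ are distinct, so the weight spaces of $\lieg$ of weight $\leq0$ add up to a Borel subalgebra $\lieb$. Writing a vector $Y$ of positive weight as $(Y+\iota Y)-\iota Y$, we see that $\lieg=\lieh+\lieb$. Hence $M_\mu=U(\lieh)m_0$ for a $\lieb$-eigenvector $m_0$, and so $\lambda(m_0)\neq0$. The $T$-weight of $m_0$ is $(\mu_{2n+1-a}-\mu_a)_a$, and it is the lowest one in $M_\mu$. Thus the highest non-zero component of $\lambda$ has weight $(\mu_a-\mu_{2n+1-a})_a$.

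The positive weights $\beta$ of $T$ on $\liep$ are $2\alpha_a$ and $\alpha_a\pm\alpha_b$ for $a<b$. Each has multiplicity one; let $Y_\beta$ be a weight vector. The zero weight space of $\liep$ consists of diagonal matrices, and together with the vectors $Y_\beta+\iota Y_\beta$ it spans $\liep\cap\lieh$. So the highest non-zero component of $\tau$ has weight $\sum\beta=(2(n+1-a))_a$. The two weights add up to $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonvanishing}]
We first construct the cocycle in the induced model of $\pi$. By Lemma \ref{lem:weight} there is a linear form $p$ on $\bigwedge^d\liep\otimes M_\mu^\vee$ with $p(ty)=t^kp(y)$ for $t\in T$, and $p(y_0)=1$. Let $v_0\in\varrho$ be a non-zero vector of weight $k$. The group $P\cap\Oo(2n)=\Oo(2)^n$ is the disjoint union of the cosets $\gamma T$, where $\gamma$ runs through the $2^n$ matrices $\diag(\pm1,\dots,\pm1,1_n)$. Put
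$$
\Phi(y):=\sum_\gamma\eps'(\gamma)\,p(\gamma^{-1}y)\,\gamma v_0,\qquad
f_y(c):=\eps'(c)\,\Phi(cy)\quad(c\in\Oo(2n)).
$$
Each summand depends only on $\gamma T$, so $\Phi(my)=\eps'(m)\,m\,\Phi(y)$ for $m\in\Oo(2)^n$. Hence $f_y(mc)=mf_y(c)$, and $f_y$ defines a $K$-finite vector of $\pi$. Moreover $f_{cy}=\eps'(c)\,c\cdot f_y$. The map $y\mapsto f_y$ is therefore a cochain $\omega:\bigwedge^d\liep\to\pi\otimes M_\mu$ of sign $\eps'$. It is a cocycle by section \ref{sec:pimu}. Since $(1\otimes\lambda)\omega(\tau)=f_{y_0}$, we have to show that $e(\eps[j],f_{y_0})\neq0$.

For a quasi-character $\xi$ of $\RR^\times$, let $z_\xi:\varrho\to\CC$ be the tensor product of the functionals $e(\xi,-)$ on the Whittaker models of the $\varrho_a$. These are the functionals of Theorem \ref{thm:FJ} for $\GL_2$. In the Kirillov model of $\varrho_a$, a vector of weight $\pm k_a$ is a multiple of the function equal to $|x|^{(k_a-w)/2}e^{-2\pi|x|}$ on one half-line and to zero on the other. The Mellin transform of this function is a non-zero constant times $L(\frac12,\varrho_a\otimes\xi)$. So $z_\xi(v_0)\neq0$.

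Let $C=\Oo(n)\times\Oo(n)$, with Haar measure of mass $1$, and put
$$
\Lambda_\xi(f)\;:=\;\int_C\widetilde\xi(c)\,z_\xi(f(c))\,dc,\qquad f\in\pi.
$$
The group $B=P\cap H(\RR)$ is the upper triangular Borel subgroup of $H(\RR)$. The modulus characters satisfy $\delta_P^{1/2}|_B=\delta_B$, both sides being $\prod_{a<b}|x_ax'_a/x_bx'_b|$ on $\diag(x_1,\dots,x_n,x'_1,\dots,x'_n)$. So the function $h\mapsto\widetilde\xi(h)z_\xi(f(h))$ on $H(\RR)$ transforms on the left by $\delta_B$, and its integral over $C$ is invariant under right translation by $H(\RR)$. This means that $\Lambda_\xi\in\Hom_{H(\RR)}(\pi,\widetilde\xi^{-1})$.

For a $K$-finite vector $f\in\pi$, Theorem \ref{thm:CS} now gives
\begin{equation}\label{eq:compare}
e(\xi,f_{y_0})\,\Lambda_\xi(f)\;=\;e(\xi,f)\,\Lambda_\xi(f_{y_0})
\end{equation}
for all but countably many $\xi$. Both sides are holomorphic in $\xi$, so \eqref{eq:compare} holds for all $\xi$.

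Take $\xi=\eps[j]$. The group $C$ acts on $\tau$ by $\det^{n-1}$ and on $\lambda$ by $\nu_j^{-1}$. By \eqref{eq:xitilde} it acts on $y_0$ by $\eps'\widetilde\xi^{-1}$. As the matrices $\gamma$ are diagonal and lie in $C$, we obtain
$$
\Lambda_\xi(f_{y_0})\;=\;z_\xi(\Phi(y_0))\;=\;\sum_\gamma\widetilde\xi(\gamma)\,z_\xi(\gamma v_0)\;=\;2^nz_\xi(v_0)\;\neq\;0.
$$
By Theorem \ref{thm:FJ} and density, $e(\xi,f)\neq0$ for some $K$-finite $f$. Then \eqref{eq:compare} shows that $e(\xi,f_{y_0})\neq0$.
\end{proof}

Rescaling this cocycle and applying Theorem \ref{thm:relation}, we arrive at

\begin{corollary}\label{cor:arch}
There is a cocycle $\omega$ of sign $\eps'$ such that $c_j(\omega)=(2\pi i)^{-jn}$ for all $j$ with $\mu_{n+1}\leq j\leq\mu_n$.
\end{corollary}

\section{Proof of the period relations}\label{sec:global}

We return to the setting of section \ref{sec:automorphic}. Fix a character $\eps=\bigotimes_v\eps_v$ of $\pi_0(F_\infty^\times)$, and put $\eps'=\bigotimes_v\eps_v\sgn^{n-1}$.

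\subsection{Cohomology classes}

For a small compact open subgroup $U\subseteq G(\Adeles_f)$, the $G(F)$-module $M$ defines a local system $\underline M$ on
$$
S^G_U\;:=\;G(F)\backslash G(\Adeles)/K^rU.
$$
The group $G(\Adeles_f)\times\pi_0(G(F_\infty))$ acts by right translation on
$$
\mathcal H(M)\;:=\;\varinjlim_UH^{rd}_{\rm c}(S^G_U,\underline M).
$$
For $\sigma\in\Aut(\CC)$ consider the $\sigma$-linear map $M\to M^\sigma$ which moves the factor at $v$ to the place $\sigma v$ and is the identity on its $\QQ$-model. It commutes with $G(F)$. So it induces a $\sigma$-linear isomorphism $\kappa\mapsto\kappa^\sigma$ from $\mathcal H(M)$ to $\mathcal H(M^\sigma)$, which commutes with right translations.

A closed $(\lieg^r,K^r)$-cochain $\omega$ with values in $\Pi^U\otimes M$ defines a closed, rapidly decreasing form on $S_U^G$. Its value at $g\in G(\Adeles)$ on a left invariant multivector $y$ is $g_\infty\cdot\omega(y)(g)$. By Borel \cite[\S5]{Borel}, rapidly decreasing forms compute cohomology with compact supports, and we get an injection
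$$
H^{rd}(\lieg^r,K^r;\Pi_\infty\otimes M)\otimes\Pi_f\;\longrightarrow\;\mathcal H(M).
$$
Its image accounts for all occurrences of $\Pi_f$ in $\mathcal H(M)$. This is a standard consequence of Franke's theorem \cite{Franke}, Poincar\'e duality, and the theorem of Jacquet and Shalika \cite{JS} that $\Pi$ does not share its Hecke eigenvalues with any other automorphic representation. With section \ref{sec:pimu} and the K\"unneth formula it follows that
\begin{equation}\label{eq:multone}
\dim\Hom_{G(\Adeles_f)\times\pi_0(G(F_\infty))}\bigl(\Pi_f\otimes\eps',\mathcal H(M)\bigr)\;=\;1.
\end{equation}

For each real place $v$ choose a cocycle $\omega_v$ as in Corollary \ref{cor:arch} for $\Pi_v$ and $\eps_v$. Its class is non-zero, because the differentials of the complex vanish. Tensoring the exterior product of the $\omega_v$ with a vector $W\in\mathscr S(\Pi_f)$, and passing from the Shalika model to cusp forms, we obtain a map
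$$
\kappa_\Pi:\quad\mathscr S(\Pi_f)\;\longrightarrow\;\mathcal H(M)
$$
which spans the space in \eqref{eq:multone}. We construct $\kappa_{\Pi^\sigma}$ in the same way from the pair $(\Pi^\sigma,\eta^\sigma)$. By \eqref{eq:multone} for $\Pi^\sigma$, there is a constant $a_\sigma\in\CC^\times$ with
\begin{equation}\label{eq:asigma}
\kappa_\Pi(W)^\sigma\;=\;a_\sigma\,\kappa_{\Pi^\sigma}(W^\sigma)\qquad\text{for all }W\in\mathscr S(\Pi_f).
\end{equation}

\subsection{Modular symbols}\label{sec:symbols}

For a small compact open subgroup $U'\subseteq H(\Adeles_f)$, the space
$$
S^H_{U'}\;:=\;H(F)\backslash H(\Adeles)/K_H^rU'
$$
is a manifold of dimension $rd$. As $K_H$ is connected, the product of the vectors $\tau$ at the real places gives it an orientation and a volume form. If $U'\subseteq U$, the natural map $S^H_{U'}\to S^G_U$ is proper, see \cite[Lemma 2.7]{Ash} and \cite[\S2.2]{DJR}.

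The integral over $S^H_{U'}$ of a $Z(\Adeles)$-invariant function is $q_{U'}$ times its integral over $Z(\Adeles)H(F)\backslash H(\Adeles)$, with a constant $q_{U'}>0$. Shrinking $U'$ multiplies $q_{U'}$ by the degree of a finite covering. We may therefore scale $dh$ so that all $q_{U'}$ are rational.

Let $j$ be critical and let $(\chi,j)$ have signature $\eps$. Put $\xi=\chi|\cdot|^j$, so that $\xi_v=\eps_v[j]$ at the real places. Put also
$$
\lambda_j\;:=\;\bigotimes_{v\mid\infty}\lambda_{\mu_v,j}:\;M\to\CC,\qquad
\theta(h)\;:=\;\eps(h_\infty)\,\widetilde\xi(h_f)\quad(h\in H(\Adeles)).
$$
The character $\theta$ is locally constant. By \eqref{eq:xitilde},
\begin{equation}\label{eq:theta}
\theta(h)\,\lambda_j(h_\infty m)\;=\;\widetilde\xi(h)\,\lambda_j(m),\qquad m\in M.
\end{equation}
Since $\widetilde\xi$ is trivial on $H(F)$, the product $\theta\lambda_j$ defines a morphism of local systems $\underline M\to\CC$ on $S^H_{U'}$, as soon as $\theta$ is trivial on $U'$. We obtain a linear form
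$$
\mathcal P_{\eta,\chi,j}:\;\mathcal H(M)\to\CC,\qquad\kappa\;\mapsto\;q_{U'}^{-1}\int_{S^H_{U'}}\theta\,\lambda_j(\kappa),
$$
which is independent of the sufficiently small $U'$.

The character $\sigma\circ\theta$ is the one attached to $(\eta^\sigma,\chi^\sigma,j)$. Each $\lambda_{\mu,j}$ is rational and depends only on $\mu$ and $j$, not on the place. Integration is the pairing with the fundamental class, so it is defined over $\QQ$. Hence
\begin{equation}\label{eq:equivariance}
\sigma\bigl(\mathcal P_{\eta,\chi,j}(\kappa)\bigr)\;=\;\mathcal P_{\eta^\sigma,\chi^\sigma,j}(\kappa^\sigma).
\end{equation}

\begin{proposition}\label{prop:formula}
For a pure tensor $W=\bigotimes_{v\nmid\infty}W_v\in\mathscr S(\Pi_f)$,
$$
\mathcal P_{\eta,\chi,j}\bigl(\kappa_\Pi(W)\bigr)\;=\;\frac{L(\frac12+j,\Pi\otimes\chi)}{(2\pi i)^{jrn}}\,\prod_{v\nmid\infty}e(\xi_v,W_v).
$$
\end{proposition}

\begin{proof}
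By Stokes' theorem we may compute with the rapidly decreasing form which represents $\kappa_\Pi(W)$. By \eqref{eq:theta} the left hand side is then $I(\xi,\varphi)$, where $\varphi\in\Pi$ is determined by
$$
W_\varphi\;=\;\bigotimes_{v\mid\infty}(1\otimes\lambda_{\mu_v,j})\bigl(\omega_v(\tau)\bigr)\otimes W.
$$
By fact (c) of section \ref{sec:automorphic} and analytic continuation,
$$
I(\xi,\varphi)\;=\;\prod_{v\mid\infty}c_j(\omega_v)\cdot L(\tfrac12+j,\Pi\otimes\chi)\prod_{v\nmid\infty}e(\xi_v,W_v).
$$
Each $c_j(\omega_v)$ equals $(2\pi i)^{-jn}$.
\end{proof}

\subsection{The global period relation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We keep $\eps$ fixed, and consider only pairs $(\chi,j)$ of signature $\eps$ with $j$ critical. For a conjugate $\Pi'$ of $\Pi$ put
$$
A(\Pi',\chi,j)\;:=\;\frac{L(\frac12+j,\Pi'\otimes\chi)}{\mathcal G(\overline\chi)^n\,(2\pi i)^{jrn}}.
$$
By Theorem \ref{thm:FJ} there is a pure tensor $W$ with $e(\chi_v|\cdot|^s,W_v)=1$ for all finite $v$ and all $s$. Apply \eqref{eq:equivariance} to $\kappa_\Pi(W)$, and use \eqref{eq:asigma}, Proposition \ref{prop:formula} for $\Pi$ and for $\Pi^\sigma$, and Lemma \ref{lem:finite}. This gives
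$$
\sigma\left(\frac{L(\frac12+j,\Pi\otimes\chi)}{(2\pi i)^{jrn}}\right)\;=\;a_\sigma\,\chi^\sigma(t_\sigma)^n\,\frac{L(\frac12+j,\Pi^\sigma\otimes\chi^\sigma)}{(2\pi i)^{jrn}}.
$$
Dividing by the $n$-th power of \eqref{eq:gauss}, we find
\begin{equation}\label{eq:projective}
\sigma\bigl(A(\Pi,\chi,j)\bigr)\;=\;a_\sigma\,A(\Pi^\sigma,\chi^\sigma,j),
\end{equation}
where $a_\sigma\neq0$ is independent of $\chi$ and $j$.

It remains to absorb $a_\sigma$ into the periods. If all $A(\Pi,\chi,j)$ vanish, then by \eqref{eq:projective} the same holds for every conjugate $\Pi'$, and we put $\Omega_\eps(\Pi')=1$. Otherwise choose $(\chi_0,j_0)$ with $A(\Pi,\chi_0,j_0)\neq0$. As in the proof of Hilbert's Theorem 90, put
$$
\Omega_\eps(\Pi')\;:=\;\sum_{\rho\in\Gal(\QQ(\chi_0)/\QQ)}\rho(b)\,A(\Pi',\rho\circ\chi_0,j_0).
$$
Here $b\in\QQ(\chi_0)$ is chosen so that $\Omega_\eps(\Pi)\neq0$, which is possible by linear independence of the automorphisms $\rho$. By \eqref{eq:projective},
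\begin{equation}\label{eq:omega}
\sigma\bigl(\Omega_\eps(\Pi)\bigr)\;=\;a_\sigma\,\Omega_\eps(\Pi^\sigma).
\end{equation}
So all $\Omega_\eps(\Pi^\sigma)$ are non-zero. The quotient of \eqref{eq:projective} by \eqref{eq:omega} is the asserted equivariance of $L^{\rm alg}$. In particular $L^{\rm alg}(\Pi,\chi,j)$ is fixed by $\Aut(\CC/\QQ(\Pi,\chi))$, and therefore lies in $\QQ(\Pi,\chi)$.
\end{proof}

\section{Relation to Deligne's Conjecture}

Suppose that some critical value of signature $\eps$ is non-zero. Then the equivariance in Theorem \ref{thm:A} prescribes $\sigma(\Omega_\eps(\Pi))/\Omega_\eps(\Pi)$ for all $\sigma$ fixing $\QQ(\Pi)$. So $\Omega_\eps(\Pi)$ is unique up to a factor in $\QQ(\Pi)^\times$. For $\sigma$ fixing both $\Pi$ and $\eta$ we may take $\kappa_{\Pi^\sigma}=\kappa_\Pi$, and then \eqref{eq:asigma} and \eqref{eq:omega} say that $\Omega_\eps(\Pi)^{-1}\kappa_\Pi$ commutes with $\sigma$. Thus $\Omega_\eps(\Pi)$ is a cohomological period of the kind introduced in \cite{GR}, for the cocycles normalized in Corollary \ref{cor:arch}.

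The point $\frac12+j$ corresponds to the integer $j+n$ for the conjectural motive of $\Pi$. In the formulation of \cite[\S8]{Jan}, Deligne's Conjecture is the algebraicity statement of Theorem \ref{thm:A} with $\Omega_\eps(\Pi)$ replaced by $(2\pi i)^{rn^2}$ times the motivic period of signature $\eps\sgn^n$. Theorem \ref{thm:A} confirms the predicted dependence on $j$ and $\chi$. It does not identify the automorphic periods with the motivic ones.

\end{document}
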